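\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\<{\langle}
\def\>{\rangle}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\G{\Gamma}
\def\l{\lambda}
\def\w{\omega}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\title{A computer-free proof of the Tits alternative for\\
generalised triangle groups of type $(3,3,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Howie showed, using a computer search and small cancellation theory, that
a group $\<x,y|x^3=y^3=W(x,y)^2=1\>$ with no non-abelian free subgroup is
virtually soluble. We give a short proof that uses neither. They are
replaced by two dimension counts, one at the prime $2$ and one at the
prime $3$.
\end{abstract}

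\section{Introduction}

Let $p,q,r\ge2$, and let $W$ be a cyclically reduced word with $2k\ge2$
syllables in $\Z_p\ast\Z_q$. The group
$$\<x,y|x^p=y^q=W(x,y)^r=1\>$$
is called a {\em generalised triangle group} of {\em type} $(p,q,r)$ and
{\em length} $k$. The following conjecture was made in \cite{Ros}.

\begin{conj}[Rosenberger]
A generalised triangle group that has no non-abelian free subgroup is
virtually soluble.
\end{conj}

A recent account of its status is given in \cite{H242}. It is known to hold:
\begin{itemize}
\item for $r\ge3$ \cite{FLR};
\item for $k\le4$ \cite{Ros,LR};
\item for every type with $p\le q$ other than $(2,3,2)$, $(2,4,2)$ and
$(2,5,2)$, by the work of many authors, concluding with \cite{H332,H3q2}.
\end{itemize}

This note gives a new proof for type $(3,3,2)$. The only earlier proof we
know is Howie's \cite{H332,H3q2}. He uses the trace polynomial to reduce to
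$k\le20$, and then a computer search, lasting several hours, to reduce to
$19$ words. Eleven of these are covered by a small cancellation theorem,
three by \cite{LR}, and two by further machine calculations. The last three
have $k\le2$ and give finite groups.

We keep Howie's first step, and reprove the part of it that we need: if
there is no non-abelian free subgroup, the trace polynomial is
$$\pm\l^a(\l-1)^b(\l^2-\l-1)^c,\qquad a,b\le1.$$
We then exclude $k\ge3$ without finding the words. If $a+b>0$, there is an
irreducible $3$-dimensional representation in characteristic $2$ in which
$W$ is scalar. If $a=b=0$, we use instead the icosahedral representation of
a subgroup of index $3$, reduced modulo $3$. In each case we deform the
representation, and a standard theorem on $2\times2$ minors shows that the
deformations cannot all have virtually soluble image.

The use of the trace polynomial goes back to Baumslag, Morgan and Shalen
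\cite{BMS}. Representations of finite-index subgroups were used for other
types by Benyash-Krivets (see \cite[\S2]{H242}) and by Howie and Konovalov
\cite{HK}, and a $3$-dimensional representation was used for one particular
group in \cite{LRS}. The idea of lifting a representation over a finite field
by bounding a Krull dimension from below is borrowed from the theory of
Galois representations \cite{Maz,KW}.

Section \ref{tools} states the general theorems that we use, and Section
\ref{tp} deals with the trace polynomial. The two deformation arguments are
in Sections \ref{two} and \ref{three}, and Section \ref{main} puts them
together.

\section{Linear groups and minors}\label{tools}

\begin{thm}[Tits \cite{Tits}]\label{tits}
A finitely generated linear group, over any field, is virtually soluble or
contains a non-abelian free subgroup.
\end{thm}

\begin{thm}[Eagon--Northcott \cite{EN}, Hochster--Eagon \cite{HE}]\label{minors}
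Let $S$ be a regular local ring, and let $I\ne S$ be the ideal generated by
the $2\times2$ minors of an $m\times n$ matrix over $S$. Then
$$\dim S/I\ge\dim S-(m-1)(n-1).$$
If equality holds then $S/I$ is Cohen--Macaulay. In that case $I$ has no
embedded primes, so an element of $S$ that lies in $IS_\fp$ for every
minimal prime $\fp$ of $I$ lies in $I$.
\end{thm}

Throughout, $\w=e^{2\pi i/3}$, $f(\l)=\l^2-\l-1$ and $\phi=(1+\sqrt5)/2$.
We identify scalars with scalar matrices. For $A,B\in SL_2$ we have
$\tr AB+\tr AB^{-1}=\tr A\tr B$, and the trace of any word in $A,B$ is an
integer polynomial in $\tr A$, $\tr B$, $\tr AB$ \cite{Hor}. If $\tr A=-1$
then $A^3=1$, and if $\tr A=0$ then $A^2=-1$.

\begin{lem}\label{elem}
Let $K$ be a field and let $A,B\in SL_2(K)$ have trace $-1$. Put
$\mu=\tr AB$, and suppose that $H=\<A,B\>$ has no non-abelian free subgroup.
Then $\mu$ is algebraic over the prime field. In characteristic $0$, either
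$\mu\in\{-1,0,1,2\}$, or $f(\mu)=0$ and $H$ is the binary icosahedral group.
\end{lem}

\begin{proof}
We may take $K$ algebraically closed. By Theorem \ref{tits}, $H$ is
virtually soluble, so it is finite or preserves a set of one or two lines.
In the latter case $H$ is triangularisable, since it has no subgroup of
index $2$, and so $\mu\in\{-1,2\}$. The first claim follows. If $H$ is
finite and irreducible in characteristic $0$, then its image in $PSL_2$ is
$A_4$ or $A_5$. Hence both $\mu$ and $1-\mu=\tr AB^{-1}$ belong to
$\{0,\pm1,\pm2,\pm\phi,\pm(1-\phi)\}$, where the irrational values occur only
for $A_5$. This gives the second claim.
\end{proof}

\section{Trace polynomials}\label{tp}

From now on $\G=\<x,y|x^3=y^3=1\>$ and $G=\G/\<\<W^2\>\>$, where
$$W=x^{\alpha(1)}y^{\beta(1)}\cdots x^{\alpha(k)}y^{\beta(k)},\qquad
\alpha(i),\beta(i)=\pm1.$$
Let $e_x,e_y$ be the exponent sums of $x,y$ in $W$. Define a representation
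$\rho_\l$ of $\G$ by
$$x\mapsto X=\begin{pmatrix}\w&1\\0&\w^2\end{pmatrix},\qquad
y\mapsto Y(\l)=\begin{pmatrix}\w&0\\ \l+1&\w^2\end{pmatrix}.$$
The images of $x,y,xy$ have traces $-1,-1,\l$. The {\em trace polynomial} is
$\tau(\l)=\tr\rho_\l(W)\in\Z[\l]$. From the matrices, its leading term is
$\pm\l^k$. It can be evaluated on any pair of matrices in $SL_2$ with the
correct three traces, and diagonal pairs give
\begin{equation}\label{ends}
\tau(2)=2\cos\frac{2\pi(e_x-e_y)}3,\qquad
\tau(-1)=2\cos\frac{2\pi(e_x+e_y)}3.
\end{equation}
Each of these values is $2$ or $-1$.

We may conjugate $W$, interchange $x$ and $y$, or invert one of them,
without changing $G$ up to isomorphism. The first two moves preserve $\tau$.
The third replaces $\l$ by $1-\l$, which fixes $f$.

The next lemma and its proof are taken from \cite[Theorem 4.3]{H332}.

\begin{lem}\label{form}
If $G$ has no non-abelian free subgroup, then
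$\tau=\pm\l^a(\l-1)^bf^c$ with $a,b\le1$. If $a=b=0$ then $c\le3$.
\end{lem}

\begin{proof}
Each root $\l$ of $\tau$ gives a homomorphism $G\to PSL_2(\C)$. By Lemma
\ref{elem} and \eqref{ends}, $\l$ is $0$, $1$ or a root of $f$, so $\tau$
has the stated form. Since $|\tau(2)|=2^a$ and $|\tau(-1)|=2^b$, we have
$a,b\le1$. Two elements of $SU(2)$ with trace $-1$ and perpendicular axes
have a product of trace $1/2$, so $|\tau(1/2)|\le2$. For $a=b=0$ this says
that $(5/4)^c\le2$, whence $c\le3$.
\end{proof}

\section{Deformation at the prime $2$}\label{two}

In this section we suppose that $\tau=\pm\l(\l-1)^bf^c$ with $c\ge1$. By
\eqref{ends}, $\tau(2)=2$ and $e_x\equiv e_y\pmod 3$. Thus
$$\tau(0)=0,\qquad \tau'(0)=\pm1,\qquad n:=\tau'(2)=1+2b+6c,$$
and $n$ is odd and greater than $3$.

The word $W$ lies in the kernel $N$ of the map $\G\to\Z_3$ given by
$x\mapsto1$, $y\mapsto-1$. Put $u_r=x^{-r}(xy)x^r$. (All subscripts of this
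kind are read modulo $3$.) Then $N$ is free on $u_0,u_1$, and
$u_0u_1u_2=1$. We identify the abelianisation of $N$ with $\Z[\w]$ by
$u_r\mapsto\w^r$. Let $\nu\in\Z[\w]$ be the image of $W$.

The first two lemmas interpret $\tau'(2)$ and $\tau'(0)$.

\begin{lem}\label{norm}
$|\nu|^2=n$.
\end{lem}

\begin{proof}
There is a polynomial $F$ with $\tr W=F(\tr u_0,\tr u_1,\tr u_2)$ in every
$SL_2$-representation of $N$. In particular $\tau(\l)=F(\l,\l,\l)$. Let
$h$ be the real or the imaginary part. Diagonal representations give
$$2\cos\varepsilon h(\nu)=
F\big(2\cos\varepsilon h(1),\,2\cos\varepsilon h(\w),\,2\cos\varepsilon h(\w^2)\big).$$
The terms in $\varepsilon^2$ give $h(\nu)^2=\sum_rF_r\,h(\w^r)^2$, where the
$F_r$ are the partial derivatives of $F$ at $(2,2,2)$. Adding the two choices
of $h$, we obtain $|\nu|^2=\sum_rF_r=\tau'(2)$.
\end{proof}

For a character $\chi:N\to\C^*$, a {\em $\chi$-cocycle} is a map
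$\eta:N\to\C$ with $\eta(gh)=\eta(g)+\chi(g)\eta(h)$. An example is
$\chi-1$. The values on $u_0,u_1$ can be prescribed freely, so the
$\chi$-cocycles form a $2$-dimensional space.

\begin{lem}\label{cocycle}
Suppose that $\chi$ has order $2p^e$, with $p$ an odd prime and $e\ge0$, and
that $\chi(W)=1$. Then some $\chi$-cocycle is non-zero on $W$.
\end{lem}

\begin{proof}
The $\rho_0(u_r)$ have trace $0$, so $\rho_0(N)$ is the quaternion group
$Q_8$, and $N/N^2\cong Q_8/\{\pm1\}$. The element $w=\rho_0(W)$ has trace
$0$, so it is not central. Hence $\psi=\chi^{p^e}$ is the only character of
order $2$ that kills $W$, and $\rho_0(g)^{-1}w\rho_0(g)=\psi(g)w$ for
$g\in N$. Write $\dot\rho$ for $d\rho_\l/d\l$ at $\l=0$. By the product rule,
$$\delta(g)=\tr\big(\dot\rho(g)\rho_0(g)^{-1}w\big)$$
is a $\psi$-cocycle. It takes values in $\Z[\w]$, and
$\delta(W)=\tau'(0)=\pm1$.

Let $\eta$ be the $\chi$-cocycle that agrees with $\delta$ on $u_0,u_1$. Its
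values are algebraic integers. Modulo a prime above $p$ we have
$\chi\equiv\psi$, and so $\eta\equiv\delta$. Hence $\eta(W)\ne0$.
\end{proof}

\begin{thm}\label{thm2}
If $\tau=\pm\l(\l-1)^bf^c$ with $c\ge1$, then $G$ contains a non-abelian
free subgroup.
\end{thm}

\begin{proof}
Suppose that it does not.

\medskip\noindent{\it Step 1: a family of representations.}
The group $\Z[\w]/((1-\w)\nu)$ has two generators and odd order $3n>9$, so
its exponent does not divide $3$. It therefore has a character $\theta$, of
order a power of an odd prime $p$, with $\theta^3\ne1$. The three values
$\theta(\w^i)$ have product $1$, so they are not all equal. Replacing
$\theta(z)$ by some $\theta(\w^jz)$, we may assume that
$\theta(1)\ne\theta(\w^2)$. The three values $\theta(\w^i\nu)$ are all equal
to one number $\kappa$, and $\kappa^3=1$.

Let $\zeta$ generate the image of $\theta$. Let $S$ be the localisation of
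the polynomial ring $\Z[\zeta][d_0,d_1,s,t]$ at a maximal ideal containing
$$2,\quad d_0-\theta(1),\quad d_1-\theta(\w),\quad s,\quad t.$$
This is a regular local ring of dimension $5$ with finite residue field.
Write $\fm$ for its maximal ideal, and put $\fa=(s,t)$ and
$d_2=(d_0d_1)^{-1}$. Distinct roots of unity of odd order remain distinct
modulo $\fm$. In particular $d_0-d_2$ is a unit.

Let $T$ be the permutation matrix $e_i\mapsto e_{i+1}$ on the basis
$e_0,e_1,e_2$. Define $\rho:\G\to SL_3(S)$ by $\rho(x)=T$ and
$\rho(y)=ET^{-1}DE^{-1}$, where
$$D=\begin{pmatrix}d_0&0&0\\0&d_1&0\\0&0&d_2\end{pmatrix},\qquad
E=\begin{pmatrix}1&s&0\\t&1&0\\0&0&1\end{pmatrix}.$$
This is well defined, as $(T^{-1}D)^3=\det D=1$. We have
\begin{equation}\label{first}
\rho(u_0)\equiv
\begin{pmatrix}d_0&-d_0s&0\\-d_1t&d_1&d_2s\\0&d_1t&d_2\end{pmatrix}
\pmod{\fa^2},\qquad \rho(u_r)_{ij}=\rho(u_0)_{i+r,j+r}.
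\end{equation}
So modulo $\fa$ the group $N$ acts diagonally, through the characters
$\chi_i$ given by $\chi_i(u_r)=d_{i+r}$. On $\Z[\w]$ these satisfy
$\chi_i(z)=\chi_0(\w^iz)$, and $\chi_0\equiv\theta$ modulo $\fm$.

Let $\bar\rho$ be the reduction of $\rho$ modulo $\fm$. The $\chi_i$ are
distinct modulo $\fm$, and $T$ permutes the basis transitively, so
$\bar\rho(\G)$ spans the full matrix algebra. By Nakayama's lemma, so does
$\rho(\G)$. The commutator $xyx^{-1}y^{-1}=u_0u_1^{-1}$ has image
$\mathrm{diag}(d_i/d_{i+1})$ under $\bar\rho$. This is not scalar, because
$\theta^3\ne1$.

Let $I$ be the ideal of $2\times2$ minors of $M=\rho(W)+\kappa$. Since
$\bar\rho(W)=\kappa$ and $2\in\fm$, all entries of $M$ lie in $\fm$. Hence
$$I\subseteq\fm^2.$$
We shall obtain a contradiction by showing that $s\in I$.

\medskip\noindent{\it Step 2: $\rho(N)$ is abelian modulo any prime
$\fp\supseteq I$.}
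Work over the domain $S/\fp$, where $M$ has rank at most $1$. Then
$1=\det(M-\kappa)=\kappa^2(\tr M-\kappa)$ and $M^2=(\tr M)M$, so
\begin{equation}\label{refl}
\tr M=2\kappa,\qquad \rho(W)^2=\kappa^2.
\end{equation}
Thus the image $H$ of $\G$ in $SL_3(S/\fp)$ is, modulo scalars, a quotient
of $G$. By Theorem \ref{tits} it is virtually soluble.

Let $H_1$ be the kernel of $H\to\bar\rho(\G)$. If $H_1=1$ we are done, so
suppose not. Reduction modulo the powers of $\fm$ shows that $H_1$ is
residually a finite $2$-group. Since $H_1$ is virtually soluble, these
$2$-groups have bounded derived length, so $H_1$ is soluble. The last
non-trivial term $B$ of its derived series is an abelian normal subgroup of
$H$. It has no element of order $3$, so it does not consist of scalars. As
$H$ is absolutely irreducible, Clifford's theorem shows that $B$ has three
eigenlines over an algebraic closure, permuted transitively by $H$.

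Since $\G$ is generated by elements of order $3$, the kernel $N'$ of its
action on these lines has index $3$. The image of $N'$ in $H$ is abelian.
If $N'\ne N$ then $\G=NN'$, and the element $xyx^{-1}y^{-1}$ of $N\cap N'$
has central, hence scalar, image under $\bar\rho$. This contradicts Step 1,
so $N'=N$.

\medskip\noindent{\it Step 3: the primes containing $I$.}
Let $\fp\supseteq I$ again. By \eqref{first}, the $(0,1)$ and $(1,0)$
entries of $\rho(u_0u_2)-\rho(u_2u_0)$ are congruent modulo $\fa^2$ to
$d_0(d_2-d_0)s$ and $d_1(d_0-d_2)t$. So Step 2 gives
$\fa\subseteq\fp+\fa^2$, and $\fa\subseteq\fp$ by Nakayama's lemma.

Now \eqref{refl} shows that, modulo $\fp$, the character $\chi_0^6$ is
trivial on $\nu\Z[\w]$. This ideal contains $n$, so $d_i^{6n}=1$ in $S/\fp$.
Hence $d_i^2$ and $\theta(\w^i)^2$ are roots of unity of odd order that
agree modulo $\fm$, and so
\begin{equation}\label{signs}
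d_i=\pm\theta(\w^i)\quad\text{in }S/\fp.
\end{equation}
It follows that either $\fp=\fm$, or $S/\fp$ is the localisation of
$\Z[\zeta]$ at a prime above $2$. Thus $\dim S/I\le1$. By Theorem
\ref{minors}, $S/I$ is Cohen--Macaulay of dimension $1$.

\medskip\noindent{\it Step 4: $\fa\subseteq IS_\fp$ for each minimal prime
$\fp$ of $I$.}
By Step 3 we may regard $S/\fp$ as a subring of $\C$. Modulo $\fp$, the
matrix $M$ is diagonal, of rank at most $1$ and of trace $2\kappa\ne0$. So
exactly one entry $M_{ll}$ is non-zero. Let $i,j$ be the other two indices,
in either order. Then modulo $\fp$ we have $\chi_l(W)=\kappa$ and
$\chi_i(W)=\chi_j(W)=-\kappa$. Let $\chi$ be the reduction of
$\chi_i/\chi_j$ modulo $\fp$. Then $\chi(W)=1$ and $\chi(x^{-1}Wx)=-1$. By
\eqref{signs}, $\chi$ has order $2p^e$ for some $e\ge0$.

Put $\varepsilon=s$ if $j=i+1$, and $\varepsilon=t$ if $j=i-1$. By
\eqref{first}, for $g\in N$ we can write
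$$\rho(g)_{ij}\equiv\varepsilon\,\eta(g)\chi_j(g)\pmod{\fa^2}$$
with a unique $\eta(g)\in S/\fa$. Matrix multiplication shows that $\eta$,
reduced modulo $\fp$, is a $\chi$-cocycle. Choose $r$ with
$\{i+r,j+r\}=\{0,2\}$. Then \eqref{first} gives
$$\eta(u_r)=0,\qquad \eta(u_{r+1})\ne0,\qquad \chi(u_r)\ne1.$$
Hence $\eta$ and $\chi-1$ form a basis of the $\chi$-cocycles. The second
vanishes on $W$, so by Lemma \ref{cocycle} the first does not. The minor
$$M_{ll}M_{ij}-M_{il}M_{lj}\equiv
\varepsilon\,M_{ll}\,\eta(W)\chi_j(W)\pmod{\fa^2}$$
now shows that $\varepsilon\in(I+\fa^2)S_\fp$. The two orders of $i,j$ give
this for both $s$ and $t$. By Nakayama's lemma, $\fa\subseteq IS_\fp$.

\medskip
Theorem \ref{minors} now gives $s\in I\subseteq\fm^2$, which is false.
\end{proof}

\section{Deformation at the prime $3$}\label{three}

\begin{thm}\label{thm3}
If $\tau=\pm f^c$ with $c\in\{2,3\}$, then $G$ contains a non-abelian free
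subgroup.
\end{thm}

Throughout this section we suppose that $G$ is a counterexample. By
\eqref{ends}, neither of $e_x\pm e_y$ is divisible by $3$, so one of
$e_x,e_y$ is. We may assume that it is $e_x$. Then $W$ lies in the normal
subgroup
$$L=\<y_0\>\ast\<y_1\>\ast\<y_2\>,\qquad y_i=x^iyx^{-i},$$
of index $3$ in $\G$, and is a cyclically reduced word of length $k=2c\le6$
in the $y_i^{\pm1}$. After conjugating by a power of $x$, we may assume that
at most two of its letters are $y_0^{\pm1}$.

Let $\mathcal M$ be the $6$-dimensional complex manifold of triples
$(Y_0,Y_1,Y_2)$ of matrices of trace $-1$ in $SL_2(\C)$. Each triple is a
representation of $L$. On $\mathcal M$ let $\mu_j$ be the trace of
$y_jy_{j+1}$, and $\Phi_j$ the trace of $x^jWx^{-j}$. At the restriction of
$\rho_\l$ to $L$ we have
\begin{equation}\label{diag}
\mu_j=1-\tr\rho_\l(y^{-1}xyx^{-1})=-f(\l),\qquad \Phi_j=\tau(\l).
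\end{equation}

Let $P\in\mathcal M$ be the restriction of $\rho_\phi$. By Lemma \ref{elem},
$\rho_\phi(\G)$ is the binary icosahedral group. This is perfect, so it is
generated by the three matrices of $P$. Since $\mu_1(P)=0$, the images of
$y_1,y_2$ in $A_5$ generate a subgroup $A_4$.

\begin{lem}\label{crit}
The differential of $\Phi_0$ at $P$ is non-zero.
\end{lem}

\begin{proof}
If $W$ were a word in $y_1,y_2$ alone, then by \eqref{diag} its trace
polynomial as a word in those two generators would be $\pm\l^c$. As $c\ge2$,
this contradicts \eqref{ends}. So $y_0^{\pm1}$ occurs once or twice.

Suppose that $d\Phi_0=0$ at $P$, and identify words with their images under
$\rho_\phi$. Conjugate $Y_0$ by $\exp(\varepsilon\xi)$, where $\tr\xi=0$.
Each occurrence $Z$ of $y_0^{\pm1}$ begins a cyclic permutation $ZR$ of $W$,
and contributes $\tr(\xi(ZR-RZ))$ to the derivative of $\Phi_0$. So the sum of
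the matrices $ZR-RZ$ is zero. If there is just one occurrence, then $Z$
commutes with $ZR$. This is impossible, as $A_5$ has no element of order $6$.

Thus $W$ has a cyclic permutation $w=ZUZ^eV$, where $Z=y_0^{\pm1}$,
$e=\pm1$, and $U,V$ are reduced words in $y_1,y_2$ of length $1$, $2$ or
$3$. Put $w'=-ZVZU$ if $e=1$, and $w'=VZUZ^{-1}$ if $e=-1$. Both $w$ and
$w'$ have trace $0$, and the vanishing of the sum says that $w-w'$ commutes
with $Z$.

We claim that $w=w'$. We have $w'=w-\gamma(2Z+1)$ for some $\gamma\in\C$, and
$(2Z+1)^2=-3$. If $\gamma\ne0$, then squaring gives $\gamma=-\frac23\tr wZ$,
and so
$$\tr ww'=-2+\tfrac43(\tr wZ)^2.$$
The left side is an algebraic integer. The right side is not, since every
non-zero trace in the binary icosahedral group is $\pm2$ or a unit. This
proves the claim.

If $e=1$, it follows that $ZU$ and $ZV$ anticommute, so their images in
$A_5$ generate a four-group. One of its involutions is the image of
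$U^{-1}V$, which lies in our subgroup $A_4$. An involution of $A_5$ belongs
to only one four-group. So the image of $ZU$, and hence that of $Z$, lies in
$A_4$. But the $y_i$ generate $A_5$, a contradiction.

If $e=-1$, then $ZUZ^{-1}$ and $V$ commute, and their product is $w$. The
centraliser of $w$ in the binary icosahedral group is $\{\pm1,\pm w\}$, so
one of $U,V$ is $\pm1$. But each is conjugate to a reduced word of length
$1$ or $2$ in $y_1,y_2$, and so has trace $-1$, $0$ or $1$. This is again a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal O$ be the ring of integers of $\mathbb Q(\w,\phi)$. Let
$(S,\fm)$ be the localisation of $\mathcal O[\l_0,\l_1,\l_2]$ at a maximal
ideal containing $3$ and the $\l_i-\phi$. It is regular of dimension $4$.
Put $\fa=(\l_0-\phi,\l_1-\phi,\l_2-\phi)$, so that $S/\fa$ is a discrete
valuation ring.

Consider the family $Y_i=X^iY(\l_i)X^{-i}$, which passes through $P$ at
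$(\phi,\phi,\phi)$. On this family the $\mu_j$ and $\Phi_j$ are polynomials
over $\mathcal O$, and a cyclic shift of the $\l_i$ shifts the $\mu_j$ and
the $\Phi_j$. So their Jacobian matrices $J_\mu$ and $J_\Phi$ at $P$ are
circulant.

A circulant $C$ with first row $(c_0,c_1,c_2)$ has eigenvalues
$C(z)=\sum c_iz^i$ for $z=1,\w,\w^2$. If the $c_i$ lie in $\mathcal O$,
these three eigenvalues are congruent modulo $\fm$, since $1-\w\in\fm$. By
\eqref{diag},
$$J_\mu(1)=-f'(\phi)=-\sqrt5,\qquad J_\Phi(1)=\tau'(\phi)=0.$$
Hence $\det J_\mu$ is a unit, so that $\fa=(\mu_0,\mu_1,\mu_2)$ by
Nakayama's lemma. Also $J_\Phi(\w)$ and $J_\Phi(\w^2)$ lie in $\fm$.

We claim that these last two numbers are non-zero. On $\mathcal M$ the
functions $\mu_i$ and $\Phi_0$ are invariant under conjugation, the orbit of
$P$ has dimension $3$, and the $d\mu_i$ are independent at $P$. So
$d\Phi_0=\sum c_i\,d\mu_i$ at $P$. The $c_i$ are not all zero, by Lemma
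\ref{crit}. They are real, because $P$ is conjugate to a triple in $SU(2)$,
and such triples form a real form of $\mathcal M$ on which all traces are
real. Thus $J_\Phi=CJ_\mu$ for a non-zero real circulant $C$, and $C(1)=0$.
The eigenvalues $C(\w)$ and $C(\w^2)$ are complex conjugates and cannot both
vanish, so neither does. The claim follows.

Put $v_1=\l_0-\l_1$ and $v_2=\l_1-\l_2$. The $\Phi_j$ agree when
$v_1=v_2=0$, so there are $h_{ij}\in S$ with
$$\Phi_0-\Phi_1=h_{11}v_1+h_{12}v_2,\qquad
\Phi_1-\Phi_2=h_{21}v_1+h_{22}v_2.$$
At $P$, the matrix $(h_{ij})$ represents $J_\Phi$ on the plane of vectors
with sum zero. So $\Delta=\det(h_{ij})$ takes the value
$J_\Phi(\w)J_\Phi(\w^2)$ there. Hence $\Delta\in\fm$ but $\Delta\notin\fa$.

Now $\Delta$, $\Phi_0-\Phi_1$ and $\Phi_1-\Phi_2$ are the $2\times2$ minors of
$$\begin{pmatrix}h_{11}&h_{21}&-v_2\\h_{12}&h_{22}&v_1\end{pmatrix}.$$
By Theorem \ref{minors}, the quotient of $S$ by these three elements of
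$\fm$ has dimension at least $2$. Factoring out $\Phi_0\in\fm$ as well
leaves dimension at least $1$. So some prime $\fp\ne\fm$ contains $\Delta$
and all the $\Phi_j$. The only primes containing $\fa$ are $\fa$ and $\fm$,
and $\fp$ is neither. Hence some $\mu_i$ is a non-zero non-unit in $S/\fp$.

Let $K$ be the field of fractions of $S/\fp$. The image of $L$ in $G$ is the
quotient of $L$ by the three relators $x^jW^2x^{-j}$. Since the $\Phi_j$
vanish in $K$, the map $y_i\mapsto Y_i$ gives a homomorphism from this
subgroup of $G$ to $PSL_2(K)$. So Lemma \ref{elem} applies to $Y_i$ and
$Y_{i+1}$. If $K$ has characteristic $3$, it shows that $\mu_i$ is a root of
unity. Otherwise $K$ has characteristic $0$, and $\mu_i$ is $\pm1$, $2$ or a
root of $f$. In every case $\mu_i$ is a unit of $S/\fp$, a contradiction.
\end{proof}

\section{The main result}\label{main}

\begin{thm}[Howie]
Every generalised triangle group $G=\<x,y|x^3=y^3=W(x,y)^2=1\>$ is virtually
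soluble or contains a non-abelian free subgroup. The latter holds whenever
$k\ge3$.
\end{thm}

\begin{proof}
Suppose that $G$ has no non-abelian free subgroup, and write $\tau$ as in
Lemma \ref{form}, so that $k=a+b+2c$. Assume that $k\ge3$. Then $c\ge1$. If
$a+b>0$, we can arrange that $a=1$ by inverting $y$ if necessary, and this
contradicts Theorem \ref{thm2}. If $a=b=0$ then $c\in\{2,3\}$, and this
contradicts Theorem \ref{thm3}.

So $k\le2$. Up to the moves of \S\ref{tp}, $W$ is one of $xy$, $xyxy$,
$xyxy^{-1}$ and $xyx^{-1}y^{-1}$. The first gives $A_4$. The second has
$\tau=\l^2-2$, which Lemma \ref{form} excludes. The other two are well known
to give finite groups, and we include the short check that they are virtually
soluble.

For $W=xyxy^{-1}$, the elements $x_i=y^ixy^{-i}$ generate a subgroup of
index $3$ and satisfy $x_i^3=(x_ix_{i+1})^2=1$. These are Carmichael's
defining relations for $A_5$ \cite[\S6.3]{CM}, so $G$ is finite.

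For $W=xyx^{-1}y^{-1}$, the commutator subgroup of $G$ is generated by the
four elements $g_{ij}=x^iy^jx^{-i}y^{-j}$ with $i,j\in\{1,2\}$. All of
$g_{ij}$, $g_{1j}g_{2j}^{-1}$ and $g_{i1}^{-1}g_{i2}$ are conjugate to
$W^{\pm1}$, and so have square $1$. Hence $\<g_{11},g_{22}\>$ and
$\<g_{12},g_{21}\>$ are quotients of the infinite dihedral group that commute
with one another, and $G$ is soluble.
\end{proof}

\end{document}
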